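\documentclass{amsart}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathbf D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\B}{\mathfrak B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Branched circle packings in the unit disc via hyperbolic area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dubejko proved that a bounded degree triangulation of a disc has a Bl-packing with a given finite branch set exactly when it has a univalent Bl-packing and the set is a branch structure.
We give a short proof, based on the fact that branching of total order $N$ costs hyperbolic area $2\pi N$.
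It uses no ring lemma and no quasiconformal mappings, and it does not need the bound on the degree.
\end{abstract}

\maketitle

\section*{Introduction}

Bl-packings are the circle packing counterparts of the image surfaces of finite Blaschke products.
Dubejko constructed them for finite complexes in [D1].
The main existence theorem of [D2], Theorem~4.1 there, extends this to infinite complexes of bounded degree.
Our aim is a simpler proof of that theorem.

An infinite packing is naturally sought as a limit of finite ones, as in [BSt1] and [D2].
The difficulty is to show that the limit circles neither shrink to points nor accumulate inside the unit disc $\D$.
In [D2] this rests on a ring lemma for branched packings that holds up to the boundary, whose proof is a long case analysis of degenerating chains of circles.
The ring lemma makes the packing maps uniformly quasiregular.
Sto\"ilow factorization and the compactness of quasiconformal maps and of Blaschke products then finish the argument.
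We know of no other proof.
The flow method of [GHZ, Thm.~4.5] gives radii with prescribed angle sums on infinite complexes, but it has to start from radii whose angle sums are already at least the prescribed ones.

We replace the ring lemma and the quasiconformal theory by one elementary construction (Lemma~3.1).
A finite univalent Bl-packing is carried to a branched one by a hyperbolic contraction of $\D$ that is piecewise isometric off a set of area $2\pi N$, where $N$ is the total order of branching.
Such a map cannot send many disjoint unit discs into a bounded set, so there is no accumulation.
The maximum principle then shows that no circle shrinks to a point (Lemma~3.2).
The existence theorem follows (Theorem~4.1).
Vertex degrees play no part, which confirms the expectation of [D2, Remark~4.3] as far as the existence of Bl-packings is concerned.
The uniqueness, distortion and approximation results of [D2] are neither used nor reproved.

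The only circle packing theorem we quote is the finite existence theorem of [D1], which is also the starting point of [D2].
Some other ingredients are known, although we prove them.
Lemma~1.1 is the usual maximum principle ([BSt2], [DSt]), and Proposition~2.3 is the covering property of the discrete Blaschke products of [D1].
Lemma~3.1(1) is a variant of the distance inequality in the Schwarz--Pick lemma of Beardon and Stephenson [BSt2], who also compare areas of faces.
What appears to be new is the map of Lemma~3.1(2) and its use in passing to the limit.

\section{Preliminaries}

Throughout, $\K$ is an oriented, locally finite simplicial complex that triangulates a disc.
It is either finite, or infinite with or without boundary.
In the infinite case it has an \emph{exhaustion}, that is, an increasing sequence of finite subcomplexes $\K_j$ with union $\K$, each triangulating a closed disc.

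A \emph{circle packing} $\cP$ for $\K$ assigns a circle to each vertex so that each positively oriented face receives a positively oriented triple of mutually externally tangent circles.
We write $D_\cP(v)$ for the closed disc at the vertex $v$, and $t_\cP(e)$ for the point of tangency belonging to the edge $e$.
The packing is \emph{univalent} if its discs have disjoint interiors.

The three centers of a face span a Euclidean triangle.
At an interior vertex $v$ the angles of these triangles have sum $\Theta_\cP(v)=2\pi(k+1)$ with an integer $k\ge0$, the \emph{order} of $v$.
The pairs $(v,k)$ with $k\ge1$ form the \emph{branch set} of $\cP$.
A finite set $\B=\{(b_1,k_1),\dots,(b_m,k_m)\}$ of interior vertices paired with positive integers has \emph{total order} $N=\sum k_i$.
It is a \emph{branch structure} if every simple closed edge path has at least $3+2M$ edges, where $M$ is the sum of the $k_i$ over the enclosed $b_i$.
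(The factor $2$ is missing from the definition in [D2, \S1], but is used in [D2, \S5].)

All our packings lie in $\overline\D$.
Unless called Euclidean, distances, areas and radii refer to the hyperbolic metric of curvature $-1$, and $B(z,s)$ is the open hyperbolic disc with center $z$ and radius $s$.
Let $r_\cP(v)\in(0,\infty]$ be the radius of $D_\cP(v)$.
A circle internally tangent to $\partial\D$ is a \emph{horocycle}; it has radius $\infty$ and an ideal center.
The hyperbolic centers of a face $T$ span a hyperbolic triangle $\Delta_\cP(T)$, whose sides pass through the points of tangency.

These triangles are also positively oriented and have angle sums $\Theta_\cP(v)$.
Indeed, for $0<\varepsilon\le1$ let $\varepsilon\cP$ be the image of $\cP$ under $z\mapsto\varepsilon z$.
Its hyperbolic triangles are nondegenerate, their angles are continuous in $\varepsilon$, and their shapes tend to the Euclidean ones as $\varepsilon\to0$.
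The angle sums at interior vertices are multiples of $2\pi$, so they do not depend on $\varepsilon$.
Since angles at ideal vertices vanish, interior vertices have finite radii.

Suppose that a face has radii $a,b,c$, and put $x=\tanh a$, $y=\tanh b$, $z=\tanh c$.
The incircle of its triangle touches the sides at the three points of tangency.
The classical formula for the inradius $\varrho$ is $\tanh^2\varrho=\sinh a\sinh b\sinh c/\sinh(a+b+c)$, that is,
\begin{equation}
\coth^2\varrho=1+\frac1{xy}+\frac1{yz}+\frac1{zx}.
\end{equation}
By continuity this also holds when some radii are infinite.
Thus \emph{the inradius increases with each of the three radii}.
If $a<\infty$, the right triangle with legs $a$ and $\varrho$ shows that the angle $\alpha$ at the first vertex satisfies
\begin{equation}
\cot^2\frac\alpha2=\sinh^2a\,\coth^2\varrho
=\frac1{1-x^2}\Bigl(x^2+\frac xy+\frac xz+\frac xy\cdot\frac xz\Bigr).
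\end{equation}

\begin{lemma}[Maximum principle]
Let $\cP$ and $\cQ$ be packings for $\K$, and let $W$ be a finite set of interior vertices on which $\Theta_\cQ\ge\Theta_\cP$.
If $r_\cQ\le r_\cP$ at all neighbors of $W$ outside $W$, then $r_\cQ\le r_\cP$ on $W$.
\end{lemma}

\begin{proof}
Otherwise the maximum of $\tanh r_\cQ/\tanh r_\cP$ over $W$ and its neighbors exceeds $1$ and is attained at some $v\in W$.
In each face at $v$, passing from $\cP$ to $\cQ$ strictly increases $x$ and does not decrease $x/y$ or $x/z$.
By (1.2), $\Theta_\cQ(v)<\Theta_\cP(v)$, a contradiction.
\end{proof}

\section{Bl-packings}

We recall the objects to be constructed and the known finite case.

\begin{definition}[{[D2]}]
A packing in $\overline\D$ is a Bl-packing if every boundary vertex carries a horocycle and the circles do not accumulate in $\D$, that is, each compact subset of $\D$ meets the circles of only finitely many vertices.
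\end{definition}

\begin{theorem}[{[D1, Thm.~2.5]}]
If $\K$ is finite and $\B$ is a branch structure for $\K$, possibly empty, then $\K$ has a Bl-packing with branch set $\B$.
\end{theorem}

In a Bl-packing $\cQ$, a boundary edge corresponds to a complete geodesic with a triangle on one side of it.
We assign to that edge the closed half-plane on the other side.
These half-planes and the triangles $\Delta_\cQ(T)$ are the \emph{pieces} of $\cQ$.

\begin{proposition}
Let $\cQ$ be a Bl-packing of total order $N$ for a finite complex $\K$.
Then almost every point of $\D$ lies in exactly $N+1$ pieces and in at most $N+1$ discs.
If $N=0$, then the pieces tessellate $\D$ in the pattern of $\K$, and $\cQ$ is univalent.
\end{proposition}

\begin{proof}
Glue the pieces in the pattern of $\K$.
The result is an open topological disc, which maps to $\D$ by inclusion on each piece.
The map is proper, because the pieces are closed in $\D$ and finite in number.
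It is a local homeomorphism except at the vertices of order $k\ge1$, where it has local degree $k+1$.
So it is a branched covering, and by the Riemann--Hurwitz formula its degree is $N+1$.

Each disc $D_\cQ(v)$ is covered by the pieces at $v$, and the discs at the two or three vertices of any one piece have disjoint interiors.
Hence almost every point lies in no more discs than pieces.
\end{proof}

\section{Finite Bl-packings: contraction and limits}

The following lemma is our main tool; it is proved in Section~5.

\begin{lemma}
Let $\K$ be finite, let $\cP$ be a Bl-packing for $\K$ with empty branch set, and let $\cQ$ be any packing for $\K$ in $\overline\D$.
\begin{enumerate}
\item For all edges $e$ and $e'$,
\[
\dist(t_\cQ(e),t_\cQ(e'))\le\dist(t_\cP(e),t_\cP(e')).
\]
\item If $\cQ$ is a Bl-packing of total order $N$, then there is a $1$-Lipschitz map $f:\D\to\D$ with $f(t_\cP(e))=t_\cQ(e)$ for every edge $e$ and
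\[
\area f^{-1}(E)\le(N+1)\area E+2\pi N
\]
for every Borel set $E\subset\D$.
\end{enumerate}
\end{lemma}

Now let $\{\K_j\}$ be an exhaustion of an infinite complex $\K$.
We say that packings $\cQ_j$ for $\K_j$ \emph{converge} if each Euclidean center, each Euclidean radius and each point of tangency converges; the limit radii may be zero.
By the diagonal argument, every sequence of packings in $\overline\D$ has a convergent subsequence.
A family of points $q(e)$, indexed by the edges of $\K$, is \emph{locally finite in $\D$} if it lies in $\D$ and each compact subset of $\D$ contains $q(e)$ for only finitely many $e$.
The points of tangency of a Bl-packing form such a family.
For a limit, nothing else has to be checked.

\begin{lemma}
Let $\cQ_j$ be convergent Bl-packings for $\K_j$, all with the same branch set $\B$.
If the points $q(e)=\lim t_{\cQ_j}(e)$ are locally finite in $\D$, then the limit is a Bl-packing for $\K$ with branch set $\B$.
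\end{lemma}

\begin{proof}
Suppose that some limit disc is a point, and let $W$ be a connected component of the subgraph spanned by the vertices where this happens.
All edges that meet $W$ have the same point $q(e)\in\D$, and the discs of $W$ shrink to it.
Hence $W$ is finite and $r_{\cQ_j}\to0$ on $W$.
In particular $W$ contains no boundary vertex of $\K$.
The finitely many neighbors of $W$ outside $W$ have nondegenerate limit discs, so for some $\delta>0$ and all large $j$ they satisfy $r_{\cQ_j}\ge\delta$.

Fix $i$ such that $W$ is interior to $\K_i$, and then $\varepsilon>0$ such that all radii of $\varepsilon\cQ_i$ are less than $\delta$.
Lemma~1.1, applied on $\K_i$, gives $r_{\cQ_j}\ge r_{\varepsilon\cQ_i}>0$ on $W$ for all large $j$.
This is a contradiction.

Thus all limit radii are positive.
Tangencies, orientations and Euclidean angle sums therefore pass to the limit, which is a packing for $\K$ with branch set $\B$ and with horocycles at the boundary vertices.
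By Proposition~2.3 the Euclidean areas of its discs have sum at most $(N+1)\pi$, where $N$ is the total order of $\B$.
So their Euclidean diameters tend to $0$.
Each disc contains the points $q(e)$ of its edges, and these points tend to $\partial\D$.
Hence only finitely many discs meet a given compact subset of $\D$.
\end{proof}

\section{Existence of (infinite) Bl-packings}

We can now prove [D2, Thm.~4.1], without its hypothesis of bounded degree.

\begin{theorem}
Let $\K$ be any triangulation of a disc, and let $\B$ be a finite set of interior vertices paired with positive integers.
The following are equivalent:
\begin{enumerate}
\item $\K$ has a Bl-packing with branch set $\B$;
\item $\K$ has a univalent Bl-packing, and $\B$ is a branch structure for $\K$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: (1) implies that $\B$ is a branch structure.}
Let a simple closed path of $n$ edges enclose $I$ vertices, whose orders have sum $M$.
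By Euler's formula it encloses $2I+n-2$ faces.
Adding the angles of their Euclidean triangles gives $\pi(2I+n-2)>2\pi(I+M)$, so $n\ge3+2M$.

For finite $\K$ the rest is Theorem~2.2 and Proposition~2.3.
So let $\K$ be infinite.
Take an exhaustion $\{\K_j\}$ with the vertices of $\B$ interior to $\K_1$, and fix an edge $e_0$ of $\K_1$.
We normalize each packing below by an automorphism of $\D$ so that $e_0$ has its point of tangency at $0$.
Let $\cP_j$ be a Bl-packing for $\K_j$ with empty branch set.
Passing to a subsequence, we may assume that the $\cP_j$ converge.
Put $p(e)=\lim t_{\cP_j}(e)$.

\smallskip
\emph{Step 2: if $\K$ has any Bl-packing $\cR$, then the points $p(e)$ are locally finite in $\D$.}
Let $e$ be an edge of $\K_i$, and let $j\ge i$.
Lemma~3.1(1), applied on $\K_j$ and on $\K_i$, gives
\[
|t_\cR(e)|\le|t_{\cP_j}(e)|\le|t_{\cP_i}(e)|.
\]
Hence $|t_\cR(e)|\le|p(e)|<1$, which proves the claim.

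By Lemma~3.2 the limit of the $\cP_j$ is then a Bl-packing.
It is univalent because each $\cP_j$ is.
Together with Step~1, this shows that (1) implies (2).

\smallskip
\emph{Step 3: (2) implies (1).}
By Step~2 the points $p(e)$ are locally finite in $\D$.
Let $N$ be the total order of $\B$.
Since $\B$ is also a branch structure for $\K_j$, Theorem~2.2 gives a Bl-packing $\cQ_j$ for $\K_j$ with branch set $\B$.
We may assume that the $\cQ_j$ converge.
Put $q(e)=\lim t_{\cQ_j}(e)$.
By Lemma~3.1(1), $|q(e)|\le|p(e)|<1$.
In view of Lemma~3.2, it remains to show that each disc $B(0,s)$ contains $q(e)$ for only finitely many edges $e$.

Suppose that there are infinitely many such edges.
Since the $p(e)$ are locally finite, for any $n$ we can choose $n$ of these edges $e_1,\dots,e_n$ so that the points $p(e_i)$ have mutual distances greater than $2$.
For large $j$ the discs $B(t_{\cP_j}(e_i),1)$ are then disjoint, and $t_{\cQ_j}(e_i)\in B(0,s)$ for each $i$.
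The map $f$ of Lemma~3.1(2) for $\cP_j$ and $\cQ_j$ sends all these discs into $B(0,s+1)$.
Therefore
\[
n\,\area B(0,1)\le(N+1)\area B(0,s+1)+2\pi N,
\]
which is false for large $n$.
\end{proof}

\begin{remark}
Branch structures are finite by definition, so the theorem concerns finite sets $\B$.
When $\K$ has bounded degree $d$ and no boundary, every Bl-packing has a finite branch set anyway.
Indeed, some angle at each vertex is at least $2\pi/d$, so (1.2) bounds the radii.
The triangles then have bounded diameter, and a compact set meets only finitely many of them.
So they form a proper branched covering of $\D$ by an open disc, which in the induced conformal structure is a finite Blaschke product.
\end{remark}

\begin{remark}
When $\K$ has boundary, the finiteness of $\B$ has to be assumed: it does not follow from Definition~2.1, contrary to [D2, Prop.~2.2(2)].
Take horocycles $H_0,H_1,\dots$ with disjoint interiors, any three consecutive ones being mutually tangent.
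Let $c_n$ be the circle inscribed in the interstice of $H_n,H_{n+1},H_{n+2}$.
Pack a wheel with six spokes by placing $c_n$ at the hub and running twice through these three horocycles on the rim.
Glue the $n$th wheel to the next along one rim edge carrying $H_{n+1},H_{n+2}$.
The result is a Bl-packing of bounded degree in which every hub is a branch vertex.
\end{remark}

\section{Proof of Lemma~3.1}

The map is built from nearest point retractions of right triangles.

\begin{proof}[Proof of Lemma~3.1]
We have $r_\cP=\infty$ at boundary vertices and $\Theta_\cQ\ge2\pi=\Theta_\cP$ at interior ones.
So $r_\cQ\le r_\cP$ everywhere, by Lemma~1.1.
By (1.1), the inradii satisfy $\varrho_\cQ(T)\le\varrho_\cP(T)$ for every face $T$.

In both packings, join the incenter of each triangle to its vertices and to its points of tangency.
This cuts the triangle into six right triangles, which we call \emph{tiles}.
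The tile belonging to $v\in e\subset T$ has its right angle at $t(e)$, and its legs have lengths $r(v)$ and $\varrho(T)$.
Thus each leg of a tile $\tau$ of $\cP$ is at least as long as the corresponding leg of the corresponding tile $\tau'$ of $\cQ$.
We may therefore place an isometric copy $\tau^*$ of $\tau'$ in the right-angled corner of $\tau$, with corresponding legs along each other.

Define $f$ on $\tau$ to be the nearest point retraction onto $\tau^*$, followed by the isometry $\tau^*\to\tau'$.
The nearest point retraction onto a closed convex subset of the hyperbolic plane is $1$-Lipschitz [BH, Prop.~II.2.4].
It acts on the sides of $\tau$ as follows.
\begin{enumerate}
\item[(a)] On a leg of $\tau$, it fixes the leg of $\tau^*$ and sends all remaining points to the far end of that shorter leg.
This is because the angle of $\tau^*$ at that end is acute.
\item[(b)] It sends the hypotenuse of $\tau$ into the hypotenuse of $\tau^*$.
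This is because every segment from the former to a point of $\tau^*$ meets the latter.
\end{enumerate}
By (a), the definitions of $f$ on two tiles with a common leg agree along that leg.
Two tiles with a common hypotenuse are mirror images in it, in $\cP$ as well as in $\cQ$.
The two definitions of $f$ correspond under these reflections, so by (b) they agree along the hypotenuse.

Hence $f$ is well defined and continuous on $\Omega=\bigcup_T\Delta_\cP(T)$, and $f(t_\cP(e))=t_\cQ(e)$ for every $e$.
By Proposition~2.3, $\Omega$ is the complement in $\D$ of finitely many open half-planes, so it is convex.
As $f$ is $1$-Lipschitz on each of the finitely many tiles, it is $1$-Lipschitz on $\Omega$.
This proves (1).

Now let $\cQ$ be a Bl-packing of total order $N$.
Both ends of a boundary edge have infinite radius in both packings, so by (a) the map $f$ is an isometry on the geodesic of that edge.
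Extend it by the isometry between the half-planes assigned to the edge in $\cP$ and in $\cQ$.
This gives a $1$-Lipschitz map $f:\D\to\D$.

Let $\K$ have $F$ faces and $I$ interior vertices.
The area of a triangle is $\pi$ minus the sum of its angles, and the angles at boundary vertices vanish.
So the tiles of $\cP$ have total area $\pi F-2\pi I$, and those of $\cQ$ have total area $\pi F-2\pi(I+N)$.
Consequently the set $G=\bigcup_\tau(\tau\setminus\tau^*)$ has area $2\pi N$.

The rest of $\D$ is covered by the triangles $\tau^*$ and the half-planes of $\cP$.
The map $f$ takes these isometrically onto the tiles and the half-planes of $\cQ$, which by Proposition~2.3 cover almost every point $N+1$ times.
Hence $\area(f^{-1}(E)\setminus G)\le(N+1)\area E$, and (2) follows.
\end{proof}

\end{document}
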